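\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\vcentcolon=}
\numberwithin{equation}{section}

\title[A commutator proof of the bi-coupling limit]{A Commutator Proof of the Mean-Field Limit \\ in the Bi-Coupling Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhou's mean-field limit theorem for non-exchangeable multi-agent systems in the bi-coupling distance. The graph terms of this distance measure the commutator of the adjacency operators with the Laplacian of the coupling. An elementary operator inequality then closes Dobrushin's Gr\"onwall estimate, with no need for observables, counting lemmas or the structure theory of fractional isomorphism. The proof also gives an explicit rate: the dependence on the initial data is H\"older continuous with the optimal exponent $1/2$, and the error due to $N$ agents is $O(\sqrt{\log\log N/\log N})$.
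\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kinetic theory compares two populations by coupling their members, and graph theory compares two networks by overlaying their vertices. Zhou \cite{Z24} merged these comparisons into one distance and proved that the mean-field limit of a non-exchangeable system holds in it. The purpose of this article is to prove that theorem by a direct Gr\"onwall estimate.

The system has $N$ agents, indexed by $[N]=\{1,\dots,N\}$, whose states in $\T=\R/\Z$ satisfy
\begin{equation}\label{eqn:SDE}
\rd X_i=\mu(X_i)\,\rd t+\frac1N\sum_{j\in[N]}w_{i,j}\,\sigma(X_i,X_j)\,\rd t+\nu\,\rd B_i .
\end{equation}
Throughout, $\mu\in W^{1,\infty}(\T)$, $\sigma\in W^{2,\infty}(\T\times\T)$, $\nu\ge0$, and the $B_i$ are independent Brownian motions. All weights are bounded in absolute value by a constant $M\ge1$. They need not be symmetric or positive. When the labels range over a probability space $\I$, the corresponding model is the extended Vlasov equation for $f(t,\cdot,\xi)\in\mathcal P(\T)$,
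\begin{equation}\label{eqn:Vlasov}
\begin{gathered}
\partial_tf+\partial_x(b_f\,f)=\frac{\nu^2}{2}\,\partial_x^2f,\\
b_f(t,x,\xi)\defeq\mu(x)+\int_\I w(\xi,\zeta)\int_\T\sigma(x,y)\,f(t,\rd y,\zeta)\,\rd\zeta .
\end{gathered}
\end{equation}

\subsection{A first result: H\"older stability of finite systems}

We start with the case that needs the least notation.

\begin{defi}[\textbf{Bi-coupling distance, discrete} \cite{Z24}]\label{defi:discrete}
For $n=1,2$, let $w_n\in\R^{N_n\times N_n}$ and $X_n\in\T^{N_n}$. Set
\begin{multline*}
d\big((w_1,X_1),(w_2,X_2)\big)\defeq\inf_\gamma\bigg[\sum_{i,j}|X_{1,i}-X_{2,j}|\,\gamma_{i,j}\\
+\frac{\|N_2w_1\gamma-N_1\gamma w_2\|+\|N_2\gamma^Tw_1-N_1w_2\gamma^T\|}{\sqrt{N_1N_2}}\bigg],
\end{multline*}
where $\|\cdot\|$ is the spectral norm and $\gamma$ runs over the nonnegative $N_1\times N_2$ matrices with row sums $1/N_1$ and column sums $1/N_2$.
\end{defi}

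Let $\rho(N)\defeq\sqrt{\log\log N/\log N}$ for $N\ge16$, let $\rho(N)\defeq1$ for $N<16$, and let $\rho(\infty)\defeq0$.

\begin{thm}[\textbf{Stability, discrete only}]\label{thm:discrete}
Consider two systems \eqref{eqn:SDE} with $N_1$ and $N_2$ agents and deterministic initial data. Let $d_t$ be their bi-coupling distance at time $t$. For $0\le t\le t_*$,
\[
\E\,d_t\le C\Big(\sqrt{d_0}+\rho(N_1)+\rho(N_2)\Big),
\]
where $C$ depends only on $M,\mu,\sigma$ and $t_*$.
\end{thm}

In particular, if $N_n\to\infty$, a Cauchy sequence of initial data stays Cauchy in expectation. This is the stability assertion of \cite[Theorem~1.2]{Z24}. The full result, which includes solutions of \eqref{eqn:Vlasov} and compactness, is Theorem~\ref{thm:main} below.

\subsection{Summary of key ideas}

\begin{itemize}
\item \textbf{(The difficulty).}
A coupling $\gamma$ can make the graph terms vanish without matching the weights. For example, the product coupling does so for any two regular graphs of equal density. One therefore cannot compare the forces on two coupled agents by subtracting the two kernels.

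\item \textbf{(A commutator).}
Regard $\gamma$ as a weighted bipartite graph between the two sets of labels. The quadratic transport cost is the quadratic form of its Laplacian $L$. Let $W$ be the direct sum of the two adjacency operators. The two graph terms of the distance are exactly the norms of the two nonzero blocks of $LW-WL$.

\item \textbf{(Closing the estimate).}
A bounded operator that almost commutes with $L$ increases the quadratic form of $L$ by at most a constant factor, plus a small error. This is Lemma~\ref{lem:commutator}. With it, the coupling chosen at time zero remains good at all later times for the mean-field dynamics.

\item \textbf{(One partition).}
Two tasks remain: comparing a random finite system with its mean-field dynamics, and extracting limits. Both follow from cutting the labels into boundedly many classes.
\end{itemize}

\subsection{Observables and coupling methods}

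The proof in \cite{Z24} translates the distance into a family of observables indexed by oriented trees. It propagates them by energy estimates for a hierarchy in tensorized negative Sobolev spaces, following \cite{JPS,JZ}, and then translates back. The translation requires Hilbert-valued versions of the counting and inverse counting lemmas, and of the theory of fractional isomorphism of Greb\'ik and Rocha \cite{GR} and B\"oker \cite{Bo}. It passes through a compactness argument, and an explicit rate is left open in \cite[Section~2.6]{Z24}. We know of no other proof of the theorem.

The coupling method we use instead is due to Dobrushin \cite{Do} and Sznitman \cite{Sz}. It was applied to graphon systems in \cite{BCW,BCN}, under convergence in the cut distance. The closest work of this kind is Zhou's later article \cite{Z25}, which allows adaptive weights. It combines Sznitman's coupling with a sampling lemma, and obtains stability with error $O(1/\sqrt{\log N})$ in a distance built from $W_1$ and the cut distance. Our comparison of a finite system with its mean-field dynamics follows the same scheme. However, the distance in \cite{Z25} separates fractionally isomorphic graphs in general, so its stability estimate does not apply under the hypothesis of \cite{Z24}. Lemma~\ref{lem:commutator} and Proposition~\ref{prop:Dobrushin} supply this step, and they are the contribution of the present article.

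\subsection{Graph limits and operator inequalities}

The other ingredients are classical, and we prove them in the form needed. Lemma~\ref{lem:regularity} is a spectral form of the weak regularity lemma of Frieze and Kannan \cite{FK}; compare \cite{Sze}. Deducing compactness from regularity is the idea of Lov\'asz and Szegedy \cite{LS}, extended to graphons with vertex signals by Levie \cite{Le}. Treating additive noise as part of the label goes back to Tanaka \cite{Ta}; see also \cite{CDFM}.

The operator bound inside Lemma~\ref{lem:commutator} is a case of the Heinz inequality \cite{Ka}, and is closely related to H\"older estimates for commutators with a square root \cite{Boy}. We prove it by the spectral radius argument familiar from \cite{La,Pe}.

\subsection{Some conventions}

\begin{itemize}
\item All probability spaces $\I$ are standard, and their measure is written $\rd\xi$. The set $[N]$ carries the uniform measure. The distance on $\T$ is written $|x-y|$ and is at most $1/2$.

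\item A \emph{kernel} is a measurable function $w:\I\times\I\to[-M,M]$. Its adjacency operator on $L^2(\I)$ is $T_wg(\xi)=\int w(\xi,\zeta)g(\zeta)\,\rd\zeta$. We write $\|w\|_\op\defeq\|T_w\|$, so that $\|w\|_\op\le\|w\|_{L^2}\le M$. For a map $\pi$ into $\I$, we write $w^\pi(\xi,\zeta)\defeq w(\pi(\xi),\pi(\zeta))$.

\item A solution of \eqref{eqn:Vlasov} is a measurable family $f(t,\cdot,\xi)\in\mathcal P(\T)$ which, for a.e.\ $\xi$, is weakly continuous in $t$ and satisfies the equation in distributions. Every distributional solution with probability fibers has such a representative.

\item We fix a horizon $t_*$ and take $0\le t\le t_*$. Constants $C$ depend only on $M,\mu,\sigma$ and $t_*$.
\end{itemize}

\subsection{Main result}

The next two definitions are those of \cite{Z24}.

\begin{defi}[\textbf{Bi-coupling distance}]\label{defi:distance}
A \emph{pair} $S=(w,X)$ on $\I$ consists of a kernel $w$ and a measurable map $X:\I\to\T$. Let $S_n=(w_n,X_n)$ be pairs on $\I_n$, $n=1,2$. A coupling $\gamma$ of $\I_1$ and $\I_2$ defines a contraction $T_\gamma:L^2(\I_2)\to L^2(\I_1)$ by
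\[
\langle g_1,T_\gamma g_2\rangle=\int g_1(\xi_1)\,g_2(\xi_2)\,\rd\gamma .
\]
Set
\begin{align*}
\Delta(\gamma)&\defeq\|T_{w_1}T_\gamma-T_\gamma T_{w_2}\|+\|T_\gamma^*T_{w_1}-T_{w_2}T_\gamma^*\|,\\
d(S_1,S_2)&\defeq\inf_\gamma\bigg[\int|X_1(\xi_1)-X_2(\xi_2)|\,\rd\gamma+\Delta(\gamma)\bigg].
\end{align*}
\end{defi}

This is the distance $d_{L^2\to L^2,W_1}$ of \cite{Z24}. On $\I_n=[N_n]$ one has $T_{w_n}=w_n/N_n$, $T_\gamma=N_1\gamma$ and $T_\gamma^*=N_2\gamma^T$, which gives Definition~\ref{defi:discrete}.

\begin{defi}[\textbf{Lift}]
Let $w$ be a kernel on $\I$ and let $f(\cdot,\xi)\in\mathcal P(\T)$ be a measurable family. The \emph{lift} of $(w,f)$ is the pair on $\I\times\T$, with measure $f(\rd x,\xi)\,\rd\xi$, whose kernel is $w(\xi,\zeta)$ and whose state map is $(\xi,x)\mapsto x$.
\end{defi}

We consider two kinds of \emph{systems}.
\begin{itemize}
\item A \emph{finite system}, of size $N$, is \eqref{eqn:SDE} with given weights and deterministic initial data. Its state $S(t)$ is the random pair $(w,X(t))$ on $[N]$.
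\item A \emph{continuum system}, of size $N=\infty$, is \eqref{eqn:Vlasov} with a given kernel and initial datum $f_0$. Its state $S(t)$ is the lift of $(w,f(t))$.
\end{itemize}

\begin{thm}[\textbf{Main result}]\label{thm:main}
The following statements hold.
\begin{itemize}
\item (Compactness). Every sequence of systems $S_n$ has a subsequence along which $d(S_n(0),S_\infty(0))\to0$, where $S_\infty$ is a continuum system on $[0,1]$ whose initial fibers $f_0(\cdot,\xi)$ are Dirac masses.

\item (Well-posedness). Every finite system has a unique strong solution, and every continuum system has a unique solution, for all $t\ge0$.

\item (Stability). Any two systems, of sizes $N_1,N_2\le\infty$, satisfy
\begin{equation}\label{eqn:main}
\E\,d\big(S_1(t),S_2(t)\big)\le C\Big(d\big(S_1(0),S_2(0)\big)^{1/2}+\rho(N_1)+\rho(N_2)\Big).
\end{equation}
In particular, if $N_n\to\infty$ and $d(S_n(0),S_\infty(0))\to0$ for a continuum system $S_\infty$, then $\E\,d(S_n(t),S_\infty(t))\to0$ for every $t\ge0$.
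\end{itemize}
\end{thm}

This contains \cite[Theorems~1.2 and~1.7]{Z24}, as well as Theorem~\ref{thm:discrete}. No assumption is made on the joint law of the noises of the two systems.

\subsection{Organization of the article}

Section~\ref{sec:picture} states the intermediate results, deduces Theorem~\ref{thm:main} from them, and closes with some further observations. Section~\ref{sec:proofs} proves the intermediate results in the same order. It uses only textbook analysis and probability.

\section{The overall argument and the proof of Theorem~\ref{thm:main}}\label{sec:picture}

\subsection{Elementary properties of the distance}

\begin{lem}\label{lem:basic}
The bi-coupling distance has the following properties.
\begin{enumerate}
\item It is symmetric, satisfies the triangle inequality, and is at most $\frac12+4M$.
\item For two pairs on the same space,
\[
d\big((w,X),(w',X')\big)\le\int|X-X'|\,\rd\xi+2\|w-w'\|_\op .
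\]
\item If $\pi:\I'\to\I$ is measure preserving, then $(w^\pi,X\circ\pi)$ is at distance zero from $(w,X)$. Moreover, $\|u^\pi\|_\op=\|u\|_\op$ for every $u\in L^\infty(\I\times\I)$.
\end{enumerate}
\end{lem}

By (1) and (2), $d$ is Lipschitz in the states of a finite system, so the distances in Theorem~\ref{thm:main} are random variables. By (1) and (3), two pull-backs of the same pair are at distance zero.

\subsection{Mean-field flows}

Both kinds of systems are described by one integral equation.

\begin{lem}\label{lem:Picard}
Let $(w,X_0)$ be a pair on $\I$. Let $Z:[0,\infty)\times\I\to\R$ be measurable, continuous in time and zero at time zero. Up to null sets, there is a unique measurable $X$, continuous in time, such that
\begin{equation}\label{eqn:flow}
\begin{aligned}
X(t,\xi)&=X_0(\xi)+\int_0^tb\big(s,X(s,\xi),\xi\big)\,\rd s+Z(t,\xi),\\
b(t,x,\xi)&\defeq\mu(x)+\int_\I w(\xi,\zeta)\,\sigma\big(x,X(t,\zeta)\big)\,\rd\zeta .
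\end{aligned}
\end{equation}
Taking $\I=[N]$ and $Z(t,i)=\nu B_i(t)$ gives the unique strong solution of \eqref{eqn:SDE}.
\end{lem}

Let $\Omega$ be Wiener space, and write $\E_\omega$ for integration over $\Omega$.

\begin{defi}[\textbf{Mean-field flow}]
Given a pair $(w,X_0)$ on $\I$, regard it as a pair on $\I\times\Omega$ that does not depend on $\omega$. Let $\bar X(t,\xi,\omega)$ solve \eqref{eqn:flow} on $\I\times\Omega$ with $Z=\nu\omega(t)$. The \emph{mean-field flow} of $(w,X_0)$ is the family of pairs $\bar S(t)\defeq(w,\bar X(t))$ on $\I\times\Omega$. The mean-field flow of a system is that of $S(0)$.
\end{defi}

The pair $\bar S(t)$ is deterministic, since $\omega$ is now part of the label. Its drift is
\begin{equation}\label{eqn:drift}
b(t,x,\xi)=\mu(x)+\int_\I w(\xi,\zeta)\,\E_\omega\,\sigma\big(x,\bar X(t,\zeta,\omega)\big)\,\rd\zeta .
\end{equation}
It does not depend on $\omega$, and it is bounded by $C$ and $C$-Lipschitz in $x$.

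\begin{lem}\label{lem:PDE}
A continuum system has a unique solution, and $d(S(t),\bar S(t))=0$.
\end{lem}

\subsection{The commutator estimate and stability of flows}

For a coupling $\gamma$ and functions $g_n\in L^2(\I_n)$, define the quadratic cost
\[
\mathcal E_\gamma(g_1,g_2)\defeq\int|g_1(\xi_1)-g_2(\xi_2)|^2\,\rd\gamma .
\]

\begin{lem}[\textbf{Commutator estimate}]\label{lem:commutator}
For all kernels $w_1,w_2$ and every coupling $\gamma$,
\[
\mathcal E_\gamma(T_{w_1}g_1,T_{w_2}g_2)\le2M^2\,\mathcal E_\gamma(g_1,g_2)+2M\Delta(\gamma)\big(\|g_1\|_{L^2}^2+\|g_2\|_{L^2}^2\big).
\]
\end{lem}

A direct use of the Cauchy--Schwarz inequality would leave $\mathcal E_\gamma(g_1,g_2)^{1/2}$ on the right, which is not enough for a Gr\"onwall argument. The linear bound gives the following analogue of Dobrushin's estimate.

\begin{prop}[\textbf{Stability of flows}]\label{prop:Dobrushin}
The mean-field flows of any two pairs $S_1(0)$ and $S_2(0)$ satisfy
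\[
d\big(\bar S_1(t),\bar S_2(t)\big)\le C\,d\big(S_1(0),S_2(0)\big)^{1/2}.
\]
\end{prop}

\subsection{Regularity, compactness and sampling}

\begin{lem}[\textbf{Regularity}]\label{lem:regularity}
There is $C_0\ge1$, depending only on $M$, with the following property. For each $0<\eps\le1/2$ there is an integer $k\le\exp(C_0\eps^{-2}\log(1/\eps))$ such that every kernel $w$, on any $\I$, satisfies
\[
\|w-a^p\|_\op\le4\eps
\]
for some measurable $p:\I\to[k]$ and some $a:[k]\times[k]\to[-M,M]$.
\end{lem}

We draw two consequences.

\begin{prop}[\textbf{Compactness}]\label{prop:compact}
Every sequence of pairs has a subsequence that converges in $d$ to a pair on $[0,1]$.
\end{prop}

\begin{prop}[\textbf{Sampling}]\label{prop:sampling}
A finite system of size $N$ and its mean-field flow satisfy $\E\,d(S(t),\bar S(t))\le C\rho(N)$.
\end{prop}

\subsection{Proving Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
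Proposition~\ref{prop:compact} gives a subsequence of $S_n(0)$ converging to a pair $(u,Y)$ on $[0,1]$. Let $S_\infty$ have kernel $u$ and initial datum $f_0(\cdot,\xi)=\delta_{Y(\xi)}$. Then $(u,Y)$ is the pull-back of $S_\infty(0)$ by $\xi\mapsto(\xi,Y(\xi))$, which proves compactness.

Well-posedness is contained in Lemmas~\ref{lem:Picard} and~\ref{lem:PDE}. For stability, write
\[
d\big(S_1(t),S_2(t)\big)\le d\big(S_1(t),\bar S_1(t)\big)+d\big(\bar S_1(t),\bar S_2(t)\big)+d\big(\bar S_2(t),S_2(t)\big).
\]
Proposition~\ref{prop:Dobrushin} bounds the middle term. The outer terms have expectation at most $C\rho(N_1)$ and $C\rho(N_2)$, by Proposition~\ref{prop:sampling} for a finite system and by Lemma~\ref{lem:PDE} for a continuum system. This is \eqref{eqn:main}.
\end{proof}

\subsection{Conclusions and perspectives}

The mean-field limit in the bi-coupling distance thus follows from the classical coupling method and one operator inequality. We add three observations, none of which is used above.

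\begin{itemize}
\item \emph{The exponent $1/2$ in \eqref{eqn:main} is optimal.}
Take $\mu=\nu=0$, $\sigma=1$ and $\psi(\xi)=\cos2\pi\xi$. Consider the continuum systems on $\I_1=\T$ and $\I_2=\frac1m\Z/\Z$, $m\ge2$, with kernels $w_n(\xi,\zeta)=\psi(\xi)$ and initial fibers $\delta_0$. Couple the labels by $\xi_1=\xi_2+\theta$, where $\theta$ is independent of $\xi_2$ and has density $m(1-m|\theta|)_+$. Then $T_\gamma\psi$ is the piecewise affine interpolant of $\psi$, and $T_\gamma^*\psi$ is a symmetric average of $\psi$ at scale $1/m$. By Taylor's formula,
\[
d\big(S_1(0),S_2(0)\big)\le\|\psi-T_\gamma\psi\|_{L^2(\I_1)}+\|T_\gamma^*\psi-\psi\|_{L^2(\I_2)}\le Cm^{-2}.
\]
At time $1/4$ the state of label $\xi$ is $\psi(\xi)/4$. In the first system its law has a density bounded below on $[-1/4,1/4]$, while in the second it takes at most $m$ values. Hence the distance at that time is at least $c/m$, with $c>0$ independent of $m$.

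\item \emph{Lipschitz $\sigma$ suffices for the theorem of \cite{Z24}.}
Only Proposition~\ref{prop:Dobrushin} uses more than the Lipschitz bound on $\sigma$. Mollifying a Lipschitz $\sigma$ at scale $\eta$ moves every mean-field flow by at most $C\eta$, by Gr\"onwall's lemma in \eqref{eqn:flow}. Thus \eqref{eqn:main} holds with $C\eta+C_\eta\,d(S_1(0),S_2(0))^{1/2}$ in place of its first term, for every $\eta>0$. The convergence statements follow.

\item \emph{What is not addressed.}
The article \cite{Z24} also shows that convergence in $d$ is equivalent to convergence of the tree observables. That result is of independent interest, and we neither use nor reprove it. We also do not know whether $\rho(N)$ is the optimal rate.
\end{itemize}

\section{Proofs of the technical results}\label{sec:proofs}

\subsection{Elementary properties of the distance}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
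(1) Transposing $\gamma$ exchanges the two terms of $\Delta(\gamma)$, and each term is at most $2M$. This gives symmetry and the upper bound. Given couplings $\gamma_{12}$ and $\gamma_{23}$, glue them so that $\xi_1$ and $\xi_3$ are conditionally independent given $\xi_2$. The resulting coupling of $\I_1$ and $\I_3$ has operator $T_{12}T_{23}$, and its transport cost is at most the sum of the two costs. With $W_n=T_{w_n}$,
\[
W_1T_{12}T_{23}-T_{12}T_{23}W_3=(W_1T_{12}-T_{12}W_2)T_{23}+T_{12}(W_2T_{23}-T_{23}W_3).
\]
The same identity with the indices reversed handles the second term of $\Delta$. Since $T_{12}$ and $T_{23}$ are contractions, the triangle inequality follows.

(2) Use the diagonal coupling, whose operator is the identity.

(3) The map $Ug=g\circ\pi$ is an isometry from $L^2(\I)$ into $L^2(\I')$, and $T_{u^\pi}=UT_uU^*$. This gives the equality of norms. The coupling carried by the graph of $\pi$ has zero transport cost and operator $U$. Since $U^*U=\Id$, we have $T_{w^\pi}U=UT_w$ and $U^*T_{w^\pi}=T_wU^*$.
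\end{proof}

\subsection{Mean-field flows}

\begin{proof}[Proof of Lemma~\ref{lem:Picard}]
Let $\Gamma X$ denote the right side of the first equation in \eqref{eqn:flow}. As $\mu$ and $\sigma$ are Lipschitz and $w$ is bounded,
\[
\sup_\xi|\Gamma X-\Gamma Y|(t,\xi)\le C\int_0^t\sup_\xi|X-Y|(s,\xi)\,\rd s,
\]
and likewise for essential suprema. So the Picard iterates starting from $X_0+Z$ converge uniformly to a solution, and Gr\"onwall's lemma gives uniqueness. When $Z=\nu B$ the iterates are adapted, hence so is their limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:PDE}]
Here the mean-field flow has labels $(\xi,x,\omega)$, and its drift $b$ depends on the label only through $\xi$. Let $f(t,\cdot,\xi)$ be the law of $\bar X(t,\xi,x,\omega)$ when $x\sim f_0(\cdot,\xi)$ and $\omega$ is an independent Brownian path. Then $b=b_f$, and It\^o's formula shows that $f$ solves \eqref{eqn:Vlasov}. The pair $\bar S(t)$ is the pull-back of the lift of $(w,f(t))$ by the measure-preserving map $(\xi,x,\omega)\mapsto(\xi,\bar X(t,\xi,x,\omega))$. So the two are at distance zero.

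For uniqueness, we first recall the linear case. Let $\beta(s,x)$ be bounded, measurable, and uniformly Lipschitz in $x$. Let $g$ be the difference of two probability solutions of $\partial_sg+\partial_x(\beta g)=\frac{\nu^2}2\partial_x^2g$ with the same initial datum. Mollify $\beta$ into smooth drifts $\beta_\eta$ with the same Lipschitz bound and $\int_0^t\|\beta-\beta_\eta\|_\infty\,\rd s\to0$. For smooth $\varphi$, put $u_\eta(s,x)=\E\,\varphi(Y_t)$, where $\rd Y=\beta_\eta\,\rd s+\nu\,\rd B$ and $Y_s=x$. This function is smooth and solves the backward Kolmogorov equation. Its derivative $\partial_xu_\eta$ is bounded uniformly in $\eta$, by the Lipschitz dependence of $Y$ on $x$. Testing against it gives
\[
\int\varphi\,g(t,\rd x)=\int_0^t\!\!\int(\beta-\beta_\eta)\,\partial_xu_\eta\;g(s,\rd x)\,\rd s\longrightarrow0,
\]
so $g=0$.

Now let $\tilde f$ be any solution of \eqref{eqn:Vlasov} with datum $f_0$. Let $Y(t,\xi,x,\omega)$ solve the SDE with drift $b_{\tilde f}(\cdot,\cdot,\xi)$, noise $\nu\omega$ and starting point $x$. By linear uniqueness, its law for $x\sim f_0(\cdot,\xi)$ is $\tilde f(t,\cdot,\xi)$ for a.e.\ $\xi$. Therefore $Y$ solves \eqref{eqn:flow}. Lemma~\ref{lem:Picard} gives $Y=\bar X$, and so $\tilde f=f$.
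\end{proof}

\subsection{The commutator estimate and stability of flows}

\begin{proof}[Proof of Lemma~\ref{lem:commutator}]
On $L^2(\I_1)\oplus L^2(\I_2)$, set $g=(g_1,g_2)$ and
\[
L=\begin{pmatrix}\Id&-T_\gamma\\-T_\gamma^*&\Id\end{pmatrix},\qquad
W=\begin{pmatrix}T_{w_1}&0\\0&T_{w_2}\end{pmatrix}.
\]
Then $L$ is self-adjoint, $\langle g,Lg\rangle=\mathcal E_\gamma(g_1,g_2)\ge0$, and $\|W\|\le M$. Moreover,
\[
LW-WL=\begin{pmatrix}0&T_{w_1}T_\gamma-T_\gamma T_{w_2}\\T_{w_2}T_\gamma^*-T_\gamma^*T_{w_1}&0\end{pmatrix}
\]
has norm at most $\Delta(\gamma)$. Fix $\eps>\Delta(\gamma)$ and put $A=L+(\eps/M)\Id$. Since $\|A^{-1}\|\le M/\eps$,
\[
\|AWA^{-1}\|=\|W+(LW-WL)A^{-1}\|\le2M .
\]
Let $V=A^{1/2}WA^{-1/2}$. The self-adjoint operator
\[
V^*V=A^{-1/2}\big(W^*\cdot AWA^{-1}\big)A^{1/2}
\]
is similar to an operator of norm at most $2M^2$. Its norm equals its spectral radius, so $\|V\|^2\le2M^2$. Hence
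\[
\langle Wg,LWg\rangle\le\langle Wg,AWg\rangle=\|VA^{1/2}g\|^2\le2M^2\langle g,Lg\rangle+2M\eps\|g\|^2 .
\]
Let $\eps\downarrow\Delta(\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Dobrushin}]
Fix a coupling $\gamma$ of $\I_1$ and $\I_2$, and give coupled labels the same Brownian path. That is, let $\bar\gamma$ be the law of $((\xi_1,\omega),(\xi_2,\omega))$. On the spaces $L^2(\I_n)\otimes L^2(\Omega)$, the operator of $\bar\gamma$ is $T_\gamma\otimes\Id$ and the adjacency operators are $T_{w_n}\otimes\E_\omega$. Thus each of the two operators in $\Delta(\gamma)$ is tensored with the projection $\E_\omega$, and $\Delta(\bar\gamma)=\Delta(\gamma)$. Put
\[
D(t)\defeq\int\big|\bar X_1(t,\xi_1,\omega)-\bar X_2(t,\xi_2,\omega)\big|^2\,\rd\bar\gamma .
\]

We first compare the drifts at a fixed time $t$. By \eqref{eqn:drift}, their difference is
\[
v_t(x)\defeq b_1(t,x,\xi_1)-b_2(t,x,\xi_2)=(T_{w_1}g_1^x)(\xi_1)-(T_{w_2}g_2^x)(\xi_2),
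\]
where $g_n^x(\zeta)=\E_\omega\,\sigma(x,\bar X_n(t,\zeta,\omega))$. The functions $g_n^x$ are bounded by $C$. Since $\sigma$ is Lipschitz, Jensen's inequality gives $\mathcal E_\gamma(g_1^x,g_2^x)\le CD(t)$. The same holds for $\partial_xg_n^x$, because $\partial_x\sigma$ is also bounded and Lipschitz. Two applications of Lemma~\ref{lem:commutator} give, for every $x$,
\[
\int\big(|v_t(x)|^2+|\partial_xv_t(x)|^2\big)\,\rd\gamma\le C\big(D(t)+\Delta(\gamma)\big).
\]
Integrate in $x$ and use the inequality $\sup_\T|v|^2\le2\int_\T(|v|^2+|\partial_xv|^2)\,\rd x$. This yields
\begin{equation}\label{eqn:drift_bound}
\int\sup_x|v_t(x)|^2\,\rd\gamma\le C\big(D(t)+\Delta(\gamma)\big).
\end{equation}

Next we compare the trajectories. The noises cancel and $b_1$ is $C$-Lipschitz in $x$, so $\bar\gamma$-a.e.
\[
|\bar X_1-\bar X_2|(t)\le|\bar X_1-\bar X_2|(0)+\int_0^t\Big(C|\bar X_1-\bar X_2|(s)+\sup_x|v_s(x)|\Big)\,\rd s .
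\]
Square, integrate against $\bar\gamma$, and insert \eqref{eqn:drift_bound}:
\[
D(t)\le CD(0)+C\int_0^t\big(D(s)+\Delta(\gamma)\big)\,\rd s .
\]
By Gr\"onwall's lemma, $D(t)\le C(D(0)+\Delta(\gamma))$. Distances on $\T$ are less than $1$, so $D(0)$ is at most the initial transport cost. Also $\Delta(\gamma)\le4M$. Therefore
\begin{align*}
d\big(\bar S_1(t),\bar S_2(t)\big)&\le D(t)^{1/2}+\Delta(\bar\gamma)\\
&\le C\bigg(\int|X_1(0,\xi_1)-X_2(0,\xi_2)|\,\rd\gamma+\Delta(\gamma)\bigg)^{1/2}.
\end{align*}
Take the infimum over $\gamma$.
\end{proof}

\subsection{Regularity, compactness and sampling}

\begin{proof}[Proof of Lemma~\ref{lem:regularity}]
Let $T_w=\sum_js_j\,e_j\langle e_j',\cdot\rangle$ be a singular value decomposition, with $s_1\ge s_2\ge\cdots$. Since $\sum_js_j^2\le M^2$, the number $r$ of singular values exceeding $\eps$ is at most $M^2/\eps^2$. The functions $s_je_j=T_we_j'$ and $s_je_j'=T_w^*e_j$ take values in $[-M,M]$.

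Cut $[-M,M]$ into $\ell=\lceil2M^2/\eps^2\rceil$ intervals of equal length. Let $p(\xi)$ record which interval contains each of the $2r$ numbers $s_je_j(\xi)$ and $s_je_j'(\xi)$, $j\le r$. Then $p$ takes at most $k=\ell^{2\lfloor M^2/\eps^2\rfloor}$ values, and this $k$ obeys the stated bound.

Let $P$ be the conditional expectation given $p$. It moves each of the $2r$ functions by at most $\eps^2/M$. Splitting the sum at $j=r$ gives
\[
\|(\Id-P)T_w\|\le\Big(\sum_{j\le r}\|(\Id-P)s_je_j\|_{L^2}^2\Big)^{1/2}+\eps\le\sqrt r\,\frac{\eps^2}{M}+\eps\le2\eps .
\]
The same bound holds for $(\Id-P)T_w^*$, hence for $T_w(\Id-P)$. So $\|T_w-PT_wP\|\le4\eps$. The kernel of $PT_wP$ is $a^p$, where $a$ lists the averages of $w$ over products of classes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Let the pairs be $(w_n,X_n)$ on $\I_n$. For $m\ge1$, Lemma~\ref{lem:regularity} provides maps $p_{n,m}:\I_n\to[k_m]$ and matrices $a_{n,m}$ that approximate $w_n$ within $1/m$ in $\|\cdot\|_\op$, with $k_m$ independent of $n$. Define
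\[
\Phi_n=(X_n,p_{n,1},p_{n,2},\dots):\I_n\to K\defeq\T\times\prod_{m\ge1}[k_m].
\]
The space $K$ is compact and metrizable. Regard each $a_{n,m}$ as a continuous function on $K\times K$, so that $\|w_n-a_{n,m}^{\Phi_n}\|_\op\le1/m$.

Pass to a subsequence along which $a_{n,m}\to a_m$ for every $m$ and the laws of $\Phi_n$ converge weakly. Skorokhod's theorem \cite{Sk} states that a weakly convergent sequence of laws on a Polish space is realized by an a.e.\ convergent sequence of random variables on $[0,1]$. So there are maps $\Psi_n:[0,1]\to K$, with the same law as $\Phi_n$, that converge a.e.\ to some $\Psi$. Let $Y_n$ and $Y$ be their $\T$-coordinates, and put
\[
u_{n,m}=a_{n,m}^{\Psi_n},\qquad u_m=a_m^\Psi .
\]
By dominated convergence, $u_{n,m}\to u_m$ in $L^2$, and hence in $\|\cdot\|_\op$. By Lemma~\ref{lem:basic}(3),
\[
\|u_{n,m}-u_{n,l}\|_\op=\|a_{n,m}^{\Phi_n}-a_{n,l}^{\Phi_n}\|_\op\le\frac1m+\frac1l,
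\]
and so $\|u_m-u_l\|_\op\le1/m+1/l$. Let $u$ be a weak limit point of $(u_l)$ in $L^2([0,1]^2)$. Then $|u|\le M$. Testing against products $g(\xi)h(\zeta)$ shows that $\|u_m-u\|_\op\le1/m$.

The pairs $(a_{n,m}^{\Phi_n},X_n)$ and $(u_{n,m},Y_n)$ are pull-backs of the same pair on $K$. Lemma~\ref{lem:basic} therefore gives
\[
d\big((w_n,X_n),(u,Y)\big)\le\frac2m+\int_0^1|Y_n-Y|\,\rd\xi+2\|u_{n,m}-u_m\|_\op+\frac2m .
\]
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sampling}]
\emph{Step 1: independent agents.}
The processes $\bar X_i(t)\defeq\bar X(t,i,B_i)$ are independent. Let $f_i(t)$ be their laws. Subtracting their equations from \eqref{eqn:SDE} gives
\[
|X_i-\bar X_i|(t)\le\int_0^t\Big(C|X_i-\bar X_i|+\frac CN\sum_j|X_j-\bar X_j|+|R_i|\Big)\,\rd s,
\]
where
\[
R_i=\frac1N\sum_jw_{i,j}\Big(\sigma(\bar X_i,\bar X_j)-\int_\T\sigma(\bar X_i,y)\,f_j(\rd y)\Big).
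\]
All summands are bounded by $C$. Given $B_i$, those with $j\ne i$ are independent and centered. Hence $\E|R_i|\le CN^{-1/2}$. Averaging over $i$ and applying Gr\"onwall's lemma, we obtain
\[
\E\,\frac1N\sum_i|X_i(t)-\bar X_i(t)|\le CN^{-1/2}.
\]

Now fix $t$ and drop it from the notation. Let $S'=(w,(\bar X_i)_i)$, and let $S''$ be the lift of $(w,(f_i)_i)$. By Lemma~\ref{lem:basic}(2), $\E\,d(S,S')\le CN^{-1/2}$. The pair $\bar S$ is the pull-back of $S''$ by $(i,\omega)\mapsto(i,\bar X(t,i,\omega))$. It remains to show that $\E\,d(S',S'')\le C\rho(N)$.

\emph{Step 2: matching inside classes.}
Put $\eps=\sqrt{C_0}\,\rho(N)$. Since $d$ is bounded, we may assume $\eps\le1/2$, and then $N\ge16$. Take $k,p,a$ from Lemma~\ref{lem:regularity}. As $\log(1/\eps)\le\frac12\log\log N$, we have $k\le\sqrt N$. By Lemma~\ref{lem:basic}, replacing $w$ by $a^p$ in both $S'$ and $S''$ changes their distance by at most $16\eps$.

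Identify $\T$ with $[0,1)$. For each nonempty class $c\in[k]$, of size $N_c$, let
\[
F_c(x)=\frac1{N_c}\#\{i:p(i)=c,\ \bar X_i\le x\},\qquad G_c(x)=\E F_c(x).
\]
Give $[k]\times(0,1)$ the measure $\sum_c(N_c/N)\,\delta_c\otimes\rd s$. On this space, consider the kernel $a(c,c')$ and the two state maps given by the quantile functions $F_c^{-1}(s)$ and $G_c^{-1}(s)$. The joint law of class and state is that of $S'$ for the first map, and that of $S''$ for the second. By Lemma~\ref{lem:basic}(3), these two pairs are at distance zero from the modified $S'$ and $S''$, respectively. They have the same kernel, so Lemma~\ref{lem:basic}(2) gives
\begin{align*}
d(S',S'')&\le16\eps+\sum_c\frac{N_c}N\int_0^1|F_c^{-1}-G_c^{-1}|\,\rd s\\
&=16\eps+\sum_c\frac{N_c}N\int_0^1|F_c-G_c|\,\rd x .
\end{align*}
By independence, $F_c(x)$ has variance at most $1/N_c$. Therefore
\[
\E\,d(S',S'')\le16\eps+\sum_c\frac{\sqrt{N_c}}N\le16\eps+\sqrt{\frac kN}\le16\eps+N^{-1/4}\le C\rho(N).\qedhere
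\]
\end{proof}

\end{document}
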